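# On Counting Graph Homomorphisms in Submodular-Width Time

Claude

*Autonomous unpublished manuscript*

## Failure for Quantum Decompositions over Every Field, Already for Binary Relations

**Abstract.** We study the problem of counting the colour-prescribed homomorphisms from a fixed pattern graph $H$ to a host with $N$ edges. Their existence can be decided in time $\tilde O(N^{\operatorname{subw}(H)})$, where $\operatorname{subw}$ is the submodular width of Marx [JACM'13]. Whether the same exponent is attainable for sums over arbitrary semirings has been open since the work of Abo Khamis et al. [TODS'20]. Bringmann and Gorbachev [2026] asked for an algorithm that computes a *full encoding* with this exponent, or for a counterexample. We answer both questions in the negative, unconditionally.

First, we regard a computation as a linear combination of tree decompositions, and we show how to isolate its constituents over any field. Second, we construct for every $k$ a pattern of submodular width at most $3897k$ for which every such computation has size $\Omega(N^{3897.01k})$. This holds even with inclusion–exclusion, and even modulo a prime. Third, we derive the same bound for semiring algorithms, full encodings and deterministic factorised representations.

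## 1 Introduction

Counting homomorphisms from a small pattern to a large host underlies subgraph statistics [9], inference in graphical models, and aggregation in databases. In the colour-prescribed version, every vertex of a pattern graph $H$ has a domain and every edge has a relation with at most $N$ pairs. The homomorphisms are the assignments that satisfy all relations. In the language of databases, they are the answers to a join query.

Dynamic programming over one tree decomposition decides and counts with exponent the fractional hypertree width $\operatorname{fhw}(H)$ [13]. Marx [19] showed that it pays to use several decompositions at once, and he introduced the submodular width $\operatorname{subw}(H)$. Abo Khamis, Ngo and Suciu [3] reached the running time $\tilde O(N^{\operatorname{subw}(H)})$ for the decision problem. Their algorithm *covers* the homomorphisms by pieces, each of which is small in some tree decomposition. The pieces may overlap, which is harmless for deciding but not for counting.

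Abo Khamis et al. [2] avoided overlaps at the price of a larger exponent $\#\operatorname{subw}(H)$, and they left open whether this price must be paid. The question is restated in [4]. Bringmann and Gorbachev proved that $\operatorname{subw}(H)$ suffices for counting whenever $\operatorname{subw}(H)<2$ [6]. Recently they found a pattern with $\operatorname{subw}(H)<\#\operatorname{subw}(H)$, but they also showed that a tailored algorithm counts this pattern with exponent $\operatorname{subw}(H)$ [7]. They call a cover without overlaps a *full encoding*, and they ask whether one can always be computed with this exponent. Table 1 summarizes the situation.

| | Patterns | Exponent | Counts |
|---|---|---|---|
| Grohe and Marx [13] | all | at most $\operatorname{fhw}$ | yes |
| Abo Khamis, Ngo and Suciu [3] | all | at most $\operatorname{subw}$ | no |
| Abo Khamis et al. [2] | all | at most $\#\operatorname{subw}$ | yes |
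| Bringmann and Gorbachev [6] | $\operatorname{subw}<2$ | at most $\operatorname{subw}$ | yes |
| **This paper** | $H_k$ | **at least $\operatorname{subw}+k/100$** | yes |

*Table 1: Exponents of algorithms based on tree decompositions.*

Our approach has a parallel in modular counting. Lagodzinski, Göbel, Casel and Friedrich [17] studied *quantum graphs*, that is, linear combinations of graphs, with coefficients in $\mathbb Z_p$. They showed that, once automorphisms of order $p$ are removed, cancellation cannot hide a hard constituent. Their proof supplies test inputs on which all constituents but one vanish, and it rests on triangular matrices with non-zero diagonal. Our argument resembles this scheme, with linear combinations of tree decompositions in place of linear combinations of target graphs. Their theorems do not apply here, so we prove what we need directly.

### 1.1 Contribution

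**Quantum Decompositions.** An instance $I$ has a *join polynomial* $P_I$, with one indeterminate for each pair in each relation and one monomial for each homomorphism. We consider arithmetic circuits for $P_I$ with arbitrary coefficients from a field. We require only that the circuit is *sound*: every monomial that it forms, before any cancellation, belongs to a homomorphism. A homomorphism may be formed many times, as long as its coefficients add up to $1$. This includes monotone circuits as well as inclusion–exclusion over overlapping pieces.

**Failure of Submodular Width.** Our main result is the following.

**Theorem 1.1.** *For every positive integer $k$, there is a graph $H_k$ with $\operatorname{subw}(H_k)\le 3897k$ and a sequence of instances $I_n$ for $H_k$, of size $N=12^n$, with the following property. Over every field, every sound circuit for $P_{I_n}$ has size $\Omega(N^{3897.01k})$. The implied constant depends only on $k$.*

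Thus no additive correction to the exponent repairs the bound.

**Semirings, Encodings and Factorised Representations.** The terms in the next statement are defined in Section 6.

**Corollary 1.2.** *For every positive integer $k$, each of the following is $\Omega(N^{\operatorname{subw}(H)+k/100})$ for some graph $H$ and infinitely many instances, where $N$ is the size of the instance:*

1. *the number of operations of every algorithm that evaluates sum-product queries over arbitrary commutative semirings;*
2. *the size of every full encoding and, more generally, of every quantum encoding over any field;*
3. *the size of every deterministic factorised representation.*

The second item gives the counterexample asked for in [7].

We stress the scope of these results. They use no complexity assumption, but they concern the stated models. They do not exclude an algorithm for integer counting that forms inconsistent products and cancels them later, as fast matrix multiplication does. Whether such an algorithm can always reach the exponent $\operatorname{subw}(H)$ remains open. Our patterns are large, and we have not optimized the constants.

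### 1.2 Technical Overview

#### 1.2.1 Isolating a Constituent

Sorting the monomials of a sound circuit by the order of multiplication gives an identity $\sum_\tau W_\tau=1$ on the set of homomorphisms. Here $\tau$ ranges over tree decompositions. A small circuit restricts $W_\tau$ in two ways. Its support has few projections to each bag, and it has low rank across each bag. We use the first property to make all constituents but one vanish on a random test input. We use the second to transfer the value of the surviving constituent to another test input.

#### 1.2.2 The Diamond Gadget

Our gadget consists of two triangles $abc$ and $abd$. Submodularity implies that either the pair $(c,d)$ or the whole gadget has small entropy, unless $a$ or $b$ has. We give a host with two distributions $\mu$ and $\nu$ on its homomorphisms. Under $\mu$, the whole gadget has large entropy. Under $\nu$, the pair $(c,d)$ has. Yet $\mu$ and $\nu$ agree on each of the two triangles, so a function of low rank across $\{a,b\}$ can hardly tell them apart.

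#### 1.2.3 A Cover without a Partition

We take two wings, each made of copies of the gadget, and we build a pattern with three useful types of decomposition. Type 0 is cheap only if both wings look like $\mu$. For $i\in\{1,2\}$, type $i$ is cheap only if wing $i$ looks like $\nu$, and it has low rank in the other wing. The three types cover all cases, which keeps the submodular width small.

On the test input $(\nu,\mu)$, only type 1 survives, so it contributes $1$. By low rank, it also contributes $1$ on $(\nu,\nu)$. By symmetry, so does type 2, whereas type 0 contributes nothing there. The total is $1+1\ne1$.

### 1.3 Related Literature

Linear combinations of homomorphism counts go back to Lovász [18]. They were turned into hardness results by Chen and Mengel [8] and by Curticapean, Dell and Marx [9], before the modular version in [17].

Lower bounds through parse trees are due to Jerrum and Snir [14]. Komarath, Pandey and Rahul [16] extracted tree decompositions from monotone circuits for homomorphism polynomials, and Lemma 3.1 is a version of their argument. Fan, Koutris and Zhao [10] bounded circuits for sum-product queries in terms of entropic width. Berkholz and Vinall-Smeeth [5] proved lower bounds with exponent $\Omega(\operatorname{subw}^{1/4})$ for the factorised representations of Olteanu and Závodný [20]. These exponents do not exceed the submodular width.

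The inequality behind our gadget is the entropy form of splitting pairs by their number of common neighbours. This is the hyper-degree splitting of [6], which goes beyond the degree uniformization of Joglekar and Ré [15]. Lemma 3.3 is a variant of a standard rank bound for sparse matrices with non-zero diagonal; compare [11]. The cost of making a union disjoint is a familiar theme in communication complexity [12], but we use no result from there.

### 1.4 Outline

Section 2 fixes the notation. Section 3 develops the tools for linear combinations of decompositions. Section 4 presents the gadgets and bounds the submodular width of $H_k$. Section 5 proves Theorem 1.1, and Section 6 proves Corollary 1.2.

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$. The restriction of an assignment $s$ to a set $J$ is $s|_J$.

### 2.1 Graphs

Patterns are simple graphs without isolated v․ertices. An *instance* $I$ for a pattern $H$ consists of a finite domain $\operatorname{dom}(v)$ for every vertex $v$ and a relation $R_e\subseteq \operatorname{dom}(u)\times\operatorname{dom}(v)$ for every edge $e=uv$. Its *size* is $N=\max_e|R_e|$. The set $\operatorname{Hom}(I)$ consists of the assignments $s$ with $s|_e\in R_e$ for all edges $e$.

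A *tree decomposition* of $H$ is a tree with a bag $\beta(x)\subseteq V(H)$ at each node $x$. Every edge must lie in a bag, and the nodes whose bags contain a given vertex must form a subtree. We say that two vertices *meet* if some bag contains both.

**Observation 2.1.** *The following hold in every tree decomposition.*

1. *A set of pairwise meeting vertices is contained in a bag.*
2. *If $u$ and $v$ do not meet, then some bag contains every vertex that meets both $u$ and $v$.*
3. *For any three nodes, some node lies on all three paths between them. Its bag contains every vertex that belongs to two of the three bags.*

*Proof.* The first item is the Helly property of subtrees. In the second, the subtrees of $u$ and $v$ are disjoint, and any subtree intersecting both contains the path between them. In the third, we take the median of the three nodes. ∎

### 2.2 Submodular Width

A *polymatroid* on $V(H)$ is a monotone function $h\colon 2^{V(H)}\to\mathbb R_{\ge0}$ with $h(\emptyset)=0$ and
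$$h(X\cup Y)+h(X\cap Y)\le h(X)+h(Y).$$
It is *edge-dominated* if $h(e)\le1$ for every edge $e$. The submodular width [19] is
$$\operatorname{subw}(H)=\sup_h\ \min_{\beta}\ \max_x\ h(\beta(x)),$$
where $h$ ranges over edge-dominated polymatroids and $\beta$ over tree decompositions. A set covered by $m$ edges has value at most $m$ under every such $h$.

### 2.3 Circuits

For every edge $e$ and every $r\in R_e$, we take an indeterminate $X_{e,r}$. We define
$$\operatorname{mon}(s)=\prod_{e\in E(H)}X_{e,s|_e},\qquad P_I=\sum_{s\in\operatorname{Hom}(I)}\operatorname{mon}(s).$$

**Problem 2.2.**
*Name.* SumProd$(H)$.
*Parameter.* Pattern $H$.
*Input.* Instance $I$ and a value for each $X_{e,r}$ in a commutative semiring.
*Output.* The value of $P_I$.

Counting is the case in which every value is the integer $1$.

A *circuit* $\mathcal C$ over a field $\mathbb F$ is a directed acyclic graph of gates with one output gate, which is reachable from every gate. There are three kinds of gates:

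- an input gate carries an indeterminate;
- a product gate has two inputs;
- a sum gate has at least one input, and each of its incoming wires carries a coefficient from $\mathbb F$.

The *size* $|\mathcal C|$ is the number of gates.

A *parse tree* of a gate is obtained by unfolding the circuit from that gate, keeping both inputs at each product gate and one incoming wire at each sum gate. Its *monomial* is the product of the indeterminates at its leaves. Its *weight* is the product of the coefficients on its wires. A gate computes the weighted sum of the monomials of its parse trees.

**Definition 2.3.** A circuit computing $P_I$ is *sound* if every parse tree of the output has monomial $\operatorname{mon}(s)$ for some $s\in\operatorname{Hom}(I)$.

## 3 Quantum Decompositions

### 3.1 The Constituents of a Circuit

For $F\subseteq E(H)$, let $\partial F$ be the set of vertices incident both with an edge in $F$ and with an edge outside $F$.

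A *shape* $\tau$ is a rooted binary tree whose leaves are the edges of $H$. For a node $x$, let $E_x$ be the set of leaves below it. A leaf $e$ receives the bag $\beta(e)=e$. An inner node $x$ with children $y$ and $z$ receives the bag $\beta(x)=\partial E_y\cup\partial E_z$. A vertex then occurs exactly on the smallest subtree containing its incident edges. Hence every shape is a tree decomposition. The number of shapes depends only on $H$.

Let $\mathcal C$ be a sound circuit for $P_I$. A parse tree of its output uses each edge of $H$ exactly once, so its product gates define a shape. For $s\in\operatorname{Hom}(I)$, let $W_\tau(s)$ be the total weight of the parse trees of the output with shape $\tau$ and monomial $\operatorname{mon}(s)$. We call the functions $W_\tau$ the *constituents* of $\mathcal C$. Comparing coefficients gives
$$\sum_\tau W_\tau(s)=1\qquad\text{for all } s\in\operatorname{Hom}(I).\tag{1}$$

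For a node $x$ of $\tau$ and a component $Y$ of $\tau-x$, let $V_Y$ be the set of vertices that occur in a bag of $Y$ but not in $\beta(x)$. These sets partition $V(H)\setminus\beta(x)$.

**Lemma 3.1.** *Let $x$ be an inner node of a shape $\tau$. There exist an index set $\mathcal Q$ with $|\mathcal Q|\le|\mathcal C|$, assignments $b_q$ to $\beta(x)$, and $\mathbb F$-valued functions $f_{q,Y}$ such that, for all $s\in\operatorname{Hom}(I)$,*
$$W_\tau(s)=\sum_{q\in\mathcal Q}\mathbf 1\big[s|_{\beta(x)}=b_q\big]\prod_{Y} f_{q,Y}(s|_{V_Y}),\tag{2}$$
*where $Y$ ranges over the components of $\tau-x$.*

*Proof.* Fix a gate $q$ and a parse tree of the output that passes through $q$. We may replace the subtree at $q$ by any other parse tree of $q$. By soundness, the result again uses each edge once and gives each vertex a single value. The part outside $q$ has not changed. Therefore all parse trees of $q$ use the same edge set $E(q)$, and they all give the same values to $\partial E(q)$.

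Let $y$ and $z$ be the children of $x$. Let $\mathcal Q$ consist of the product gates whose inputs have the edge sets $E_y$ and $E_z$. By the previous paragraph, applied to these inputs, each $q\in\mathcal Q$ determines an assignment $b_q$ to $\beta(x)$.

A parse tree of shape $\tau$ passes through exactly one $q\in\mathcal Q$. For fixed $q$, such a tree consists of three parts of prescribed shapes: a parse tree for each input of $q$, and the part outside $q$. The parts can be chosen independently, and their weights multiply.

The monomial is $\operatorname{mon}(s)$ exactly when each part agrees with $s$ on its own edges. This forces $s|_{\beta(x)}=b_q$. Given that, the total weight of the agreeing choices for one part depends only on $s|_{V_Y}$, where $Y$ is the corresponding component. If $x$ is the root, the outside part contributes a constant, which we absorb into another factor. ∎

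**Corollary 3.2.** *Let $J$ be a subset of a bag of $\tau$ with $|J|>2$. For every probability distribution $\pi$ on $\operatorname{Hom}(I)$,*
$$\Pr_{s\sim\pi}[W_\tau(s)\ne0]\le|\mathcal C|\cdot\max_{b}\Pr_{s\sim\pi}[s|_J=b].$$

*Proof.* The bag belongs to an inner node. By (2), the support of $W_\tau$ has at most $|\mathcal C|$ different restrictions to $J$. ∎

### 3.2 Changing the Test Distribution

A *coupling* of two distributions is a joint distribution that has them as its marginals. The next lemma shows that a matrix of low rank that is sparse under a product distribution is sparse under every coupling. It holds in every characteristic.

**Lemma 3.3.** *Let $M$ be a matrix over a field, and let $\lambda$ and $\lambda'$ be distributions on its rows and columns. For every coupling $\pi$ of $\lambda$ and $\lambda'$ and every positive integer $m$,*
$$\Pr_{\pi}[M(i,j)\ne0]\le\frac{\operatorname{rank}M}{m}+m\cdot\Pr_{\lambda\otimes\lambda'}[M(i,j)\ne0].$$

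*Proof.* Denote the probability on the left by $\alpha$ and the one on the right by $\rho$. Draw $(i_1,j_1),\dots,(i_m,j_m)$ independently from $\pi$. Call an index $t$ a *pivot* if $M(i_t,j_t)\neq0$ and $M(i_t,j_u)=0$ for all $u<t$.

The pivots index a triangular matrix with non-zero diagonal. This matrix is nonsingular, so there are at most $\operatorname{rank}M$ pivots. For $u\ne t$, the pair $(i_t,j_u)$ has distribution $\lambda\otimes\lambda'$. Hence each index is a pivot with probability at least $\alpha-m\rho$. Taking expectations gives $m(\alpha-m\rho)\le\operatorname{rank}M$. ∎

## 4 Gadgets and Submodular Width

From now on, $k$ is fixed. We set
$$w=3897k,\qquad \gamma=\frac{4^9}{12^5}=\frac{256}{243}.$$
We will use the numerical facts
$$4^9=12^5\gamma,\qquad 48^9=12^{14}\gamma,\qquad 30^9>12^{12}\gamma,\qquad \gamma^{50}>12.\tag{3}$$

### 4.1 The Diamond Gadget

The *diamond* has the vertices $a,b,c,d$ and the edges $ab,ac,ad,bc,bd$. A *wing* is a disjoint union of $9k$ diamonds. In a wing, we write $A,B,C,D$ for the sets of copies of $a,b,c,d$, and $Q$ for their union.

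**Lemma 4.1.** *Every edge-dominated polymatroid $h$ satisfies at least one of the following in each wing:*
$$h(A)\le5k,\qquad h(B)\le5k,\qquad h(C\cup D)\le12k,\qquad h(Q)\le14k.$$

*Proof.* Each of $A\cup C$ and $A\cup D$ is covered by $9k$ edges. By submodularity, $h(A\cup C\cup D)+h(A)\le18k$. In the same way, $h(B\cup C\cup D)+h(B)\le18k$. A third application gives
$$h(Q)+h(C\cup D)\le h(A\cup C\cup D)+h(B\cup C\cup D).$$
Hence the four quantities in the statement add up to at most $36k$. This is also the sum of the four thresholds. ∎

The *basic instance* for the diamond is as follows. The vertices $a$ and $b$ have domain $[4]$. The vertices $c$ and $d$ range over the six two-element subsets of $[4]$. Using the names of the vertices also for their values, the relations are
$$a\ne b,\qquad a\in c,\qquad a\in d,\qquad b\notin c,\qquad b\notin d.$$
Each relation has $12$ pairs. Given $a\ne b$, there are two admissible values for $c$ and two for $d$, and all four combinations are allowed. So there are $48$ homomorphisms.

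We define two distributions on these homomorphisms.

- The distribution $\mu$ is uniform.
- For $\nu$, choose $(c,d)$ uniformly among the $30$ pairs with $c\cap d\ne\emptyset$. Then choose $a\in c\cap d$ and $b\in[4]\setminus(c\cup d)$ uniformly and independently.

**Lemma 4.2.** *Under both $\mu$ and $\nu$, each of $a$ and $b$ is uniform on $4$ values, and $(a,b)$ is uniform on $12$ values. Conditioned on $(a,b)$, each of $c$ and $d$ is uniform on its two admissible values. Under $\mu$, they are moreover conditionally independent.*

*Proof.* Both distributions are invariant under the permutations of $[4]$. These permutations act transitively on the $24$ admissible triples $(a,b,c)$, and likewise on the triples $(a,b,d)$. Hence both triples are uniform. The last statement holds because $\mu$ is uniform. ∎

### 4.2 Links, Blocks and Probes

We need three devices to control which decompositions are cheap.

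To *link* two vertices, we add $4(w+k)$ new vertices, called *connectors*, and make each of them adjacent to exactly these two. A link will force its ends to meet, without bounding their joint entropy. To link two disjoint sets, we link all pairs between them.

A *block of weight $\omega$* is a set of $2\omega$ new vertices together with a perfect matching on them.

To *probe a set $S$ with weight $\omega$*, we add three blocks of weight $\omega$, called the *probes* of $S$. We link each probe to $S$, and we link all pairs of vertices within each probe. The three probes are not linked to one another.

**Definition 4.3.** The graph $H_k$ is built in three steps.

*Step 1.* The *core* consists of two wings $Q_i=A_i\cup B_i\cup C_i\cup D_i$, for $i\in\{1,2\}$, and two blocks $L$ and $L'$ of weight $54k$. We link $L$ to $L'$.

*Step 2.* There are seven *options*. For each option, we probe the sets listed below, where $j=3-i$.

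| Option | Probed set | Weight |
|---|---|---|
| $0$ | $C_1\cup D_1$ | $105k$ |
| | $C_2\cup D_2$ | $105k$ |
| $i\in\{1,2\}$ | $Q_i$ | $103k$ |
| | $L\cup A_j\cup B_j\cup C_j$ | $45k$ |
| | $L'\cup A_j\cup B_j\cup D_j$ | $45k$ |
| $X\in\{A_1,B_1,A_2,B_2\}$ | $X$ | $112k$ |

The probes of an option have total weight $630k$, $579k$ or $336k$. We give each option as many *spare* blocks of weight $1$ as are needed to reach the total weight $630k$. Let $U_o$ be the union of the probes and spare blocks of option $o$.

*Step 3.* For all distinct options $o$ and $o'$, we link $U_o$ to $U_{o'}$.

We write $Z_o=\bigcup_{o'\ne o}U_{o'}$. This is a union of blocks of total weight $3780k=w-117k$.

### 4.3 The Width of the Pattern

**Proposition 4.4.** *We have $\operatorname{subw}(H_k)\le w$.*

*Proof.* Let $h$ be an edge-dominated polymatroid. We choose an option $o$ as follows.

- If $h(X)\le5k$ for some $X\in\{A_1,B_1,A_2,B_2\}$, then we take $o=X$.
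- Otherwise, if $h(Q_i)\le14k$ for some $i$, then we take $o=i$.
- Otherwise we take $o=0$. In this case, Lemma 4.1 gives $h(C_i\cup D_i)\le12k$ for both $i$.

The sets probed with weight $45k$ are covered by $72k$ edges. Hence, in all three cases,
$$h(S)+\omega\le117k\quad\text{whenever option $o$ probes $S$ with weight $\omega$.}\tag{4}$$

We first decompose the core, ignoring connectors. If $o\notin\{1,2\}$, we use the three bags $Q_1$, $Q_2$ and $L\cup L'$, joined arbitrarily into a tree. If $o=i\in\{1,2\}$ and $j=3-i$, we use the path of bags
$$Q_i,\qquad L\cup A_j\cup B_j\cup C_j,\qquad L\cup L'\cup A_j\cup B_j,\qquad L'\cup A_j\cup B_j\cup D_j.$$
Each of these bags is covered by at most $117k$ edges. For the third bag of the path, this uses the edges $ab$ of the diamonds.

Every set $S$ probed by $o$ lies in one of these bags. For each probe $P$ of $S$, we attach a leaf with bag $S\cup P$ there. By (4), its value is at most $117k$. Each spare block of $o$ receives a bag of its own.

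Next we add $Z_o$ to every bag, which increases each value by at most $3780k$. Now every edge not incident with a connector lies in a bag, and all linked pairs meet. Finally, for each connector $z$ between $u$ and $v$, we attach a leaf with bag $\{u,v,z\}$ to a bag containing $u$ and $v$. Its value is at most $2$.

The result is a tree decomposition of $H_k$ in which every bag has value at most $w$. ∎

## 5 Hardness for Sound Circuits

### 5.1 Instances and Test Distributions

Let $N=12^n$ and $\Gamma=\gamma^{kn}$. We define the instance $I_n$ as follows.

- Each diamond carries the $n$-th tensor power of the basic instance. That is, the values are $n$-tuples and the relations hold coordinate-wise.
- The two ends of each matching edge in a block have domains $[3]^n$ and $[4]^n$. The relation is complete.
- Each connector has domain $[2]^n$, and its two relations are complete.

No domain has more than $6^n$ elements, so $I_n$ has size $N$.

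For $\sigma_1,\sigma_2\in\{\mu,\nu\}$, the *test distribution* $(\sigma_1,\sigma_2)$ on $\operatorname{Hom}(I_n)$ draws each coordinate of each diamond in wing $i$ from $\sigma_i$. It draws every other vertex uniformly from its domain. All these choices are independent. In particular, a union of blocks of total weight $\omega$ is uniform on $N^\omega$ assignments, independently of the wings.

A set $J$ of vertices is *heavy* for a test distribution if every assignment to $J$ has probability at most $N^{-w}\Gamma^{-1}$.

For the rest of this section, $\mathcal C$ is a sound circuit for $P_{I_n}$, and
$$\kappa=\max\{1,|\mathcal C|/N^w\}.$$
We say that a shape $\tau$ *fades* on a test distribution if $W_\tau\ne0$ with probability at most $\kappa/\Gamma$. By Corollary 3.2, this happens whenever a bag of $\tau$ contains a heavy set.

### 5.2 Classification of Shapes

**Lemma 5.1.** *Suppose that a shape $\tau$ fails to fade on at least one of the four test distributions. Then all linked pairs meet in $\tau$. Moreover, there is an option $o$ such that, for every set $S$ probed by $o$ and every probe $P$ of $S$, some bag contains $Z_o\cup S\cup P$.*

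*Proof.* By assumption, no bag contains a set that is heavy for all four test distributions.

Suppose that two linked vertices do not meet. By Observation 2.1(2), some bag contains their $4(w+k)$ connectors. These are uniform on $16^{(w+k)n}\ge N^w\Gamma$ assignments, a contradiction.

We next find an option $o$ such that $Z_o$ lies in a bag. Suppose that some $U_o$ contains two vertices that do not meet. Both are linked to all of $Z_o$, so Observation 2.1(2) applies. If there is no such $o$, then the vertices of $\bigcup_oU_o$ meet pairwise, and any option will do.

Now let $o$ probe $S$ with weight $\omega$, and let $P,P',P''$ be the probes. Suppose that two vertices of $Z_o\cup S$ do not meet. Both are linked to all of $P\cup P'\cup P''$, so this union lies in a bag. It is linked to $Z_o$, so by Observation 2.1(1) some bag contains $Z_o\cup P\cup P'\cup P''$. The total weight of these blocks is
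$$3780k+3\omega\ge3915k\ge w+k.$$
This set is heavy for all test distributions, a contradiction.

Hence the vertices of $Z_o\cup S$ meet pairwise. All other pairs in $Z_o\cup S\cup P$ are linked, and Observation 2.1(1) concludes the proof. ∎

We also need a notion of rank. Let $j\in\{1,2\}$, and let $z$ be the restriction of a homomorphism to $V(H_k)\setminus(C_j\cup D_j)$. The homomorphisms extending $z$ form a Cartesian product: any admissible assignment to $C_j$ can be combined with any admissible assignment to $D_j$. For a function $F$ on $\operatorname{Hom}(I_n)$, let $F[z]$ be the matrix of its values on this product.

We say that $\tau$ *splits wing $j$* if
$$\mathbb E\big[\operatorname{rank}W_\tau[z]\big]\le\kappa,$$
where $z$ is the restriction of a sample from $(\nu,\nu)$.

**Lemma 5.2.** *The shapes can be partitioned into classes $\mathcal T_0,\mathcal T_1,\mathcal T_2$ such that*

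- *every shape in $\mathcal T_0$ fades on $(\nu,\mu)$, on $(\mu,\nu)$ and on $(\nu,\nu)$;*
- *every shape in $\mathcal T_1$ fades on $(\mu,\nu)$ and splits wing $2$;*
- *every shape in $\mathcal T_2$ fades on $(\nu,\mu)$ and splits wing $1$.*

*Proof.* A shape that fades on all four test distributions goes into $\mathcal T_0$. For any other shape $\tau$, we fix an option $o$ as in Lemma 5.1 and distinguish cases. In each case, $P$ denotes a probe of the set under consideration, and we use (3).

*Case 1: $o=X\in\{A_1,B_1,A_2,B_2\}$.* By Lemma 4.2, under every test distribution the set $Z_o\cup X\cup P$ is uniform on
$$N^{3780k+112k}\cdot4^{9kn}=N^w\Gamma$$
assignments. So $\tau$ would fade on all four test distributions, and this case does not occur.

*Case 2: $o=0$.* If wing $i$ is drawn from $\nu$, then $Z_o\cup C_i\cup D_i\cup P$ is uniform on
$$N^{3780k+105k}\cdot30^{9kn}\ge N^w\Gamma$$
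assignments. This holds for both values of $i$, so we put $\tau$ into $\mathcal T_0$.

*Case 3: $o=i\in\{1,2\}$.* We put $\tau$ into $\mathcal T_i$. If wing $i$ is drawn from $\mu$, then $Z_o\cup Q_i\cup P$ is uniform on
$$N^{3780k+103k}\cdot48^{9kn}=N^w\Gamma$$
assignments. Hence $\tau$ fades as claimed.

It remains to show that $\tau$ splits wing $j=3-i$. By Lemma 5.1, there are nodes $x_C$ and $x_D$ with
$$\beta(x_C)\supseteq Z_o\cup L\cup A_j\cup B_j\cup C_j,\qquad \beta(x_D)\supseteq Z_o\cup L'\cup A_j\cup B_j\cup D_j.$$
Since $L$ is linked to $L'$, the vertices of
$$K=Z_o\cup L\cup L'\cup A_j\cup B_j$$
meet pairwise. So $K$ lies in the bag of some node $x_K$. Let $x$ be the node that Observation 2.1(3) provides for $x_C,x_D,x_K$. Every vertex of $K$ belongs to two of these three bags, and thus $K\subseteq\beta(x)$. In particular, $x$ is an inner node.

We apply Lemma 3.1 at $x$. Every vertex of $C_j\setminus\beta(x)$ lies in $V_Y$, where $Y$ is the component of $\tau-x$ containing $x_C$. The analogous statement holds for $D_j$ and $x_D$. If both $C_j\setminus\beta(x)$ and $D_j\setminus\beta(x)$ are non-empty, then these two components are different, because $x$ lies on the path from $x_C$ to $x_D$.

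Consequently, once $z$ is fixed, each summand of (2) is a function of $s|_{C_j}$ times a function of $s|_{D_j}$. This includes the indicator, which factors over single vertices. So each summand has rank at most $1$. Moreover, it vanishes unless $b_q|_K=z|_K$. Therefore
$$\operatorname{rank}W_\tau[z]\le\big|\{q\in\mathcal Q: b_q|_K=z|_K\}\big|.$$
By Lemma 4.2, the assignment $z|_K$ is uniform on $N^{3780k+108k}\cdot12^{9kn}=N^w$ values. Hence the expected rank is at most $|\mathcal C|/N^w\le\kappa$. ∎

### 5.3 Proof of the Main Theorem

*Proof of Theorem 1.1.* Proposition 4.4 gives the bound on the submodular width.

For the lower bound, let $T$ be the number of shapes of $H_k$, which does not depend on $n$. For $i\in\{0,1,2\}$, let $F_i=\sum_{\tau\in\mathcal T_i}W_\tau$. By (1),
$$F_0+F_1+F_2=1\quad\text{on }\operatorname{Hom}(I_n).\tag{5}$$

All shapes in $\mathcal T_0\cup\mathcal T_2$ fade on $(\nu,\mu)$. Thus this test distribution isolates $F_1$:
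$$\Pr_{(\nu,\mu)}[F_1\ne1]\le T\kappa/\Gamma.\tag{6}$$

We transfer this bound to $(\nu,\nu)$. Let $z$ be the restriction of a random homomorphism to $V(H_k)\setminus(C_2\cup D_2)$. Lemma 4.2 has two consequences.

- The distribution of $z$ is the same under $(\nu,\mu)$ and under $(\nu,\nu)$.
- Conditioned on $z$, the assignments to $C_2$ and $D_2$ are independent and uniform under $(\nu,\mu)$. Under $(\nu,\nu)$, they form a coupling of the same two uniform distributions.

Every shape in $\mathcal T_1$ splits wing $2$. Hence the matrix $(F_1-1)[z]$ has expected rank at most $T\kappa+1\le2T\kappa$. We apply Lemma 3.3 to this matrix with $m=\lceil\sqrt\Gamma\,\rceil\le2\sqrt\Gamma$, and we average over $z$. Together with (6), this gives
$$\Pr_{(\nu,\nu)}[F_1\ne1]\le\frac{2T\kappa}{m}+\frac{mT\kappa}{\Gamma}\le\frac{4T\kappa}{\sqrt\Gamma}.$$

Exchanging the two wings gives the same bound for $F_2$. Since the shapes in $\mathcal T_0$ fade on $(\nu,\nu)$, we also have
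$$\Pr_{(\nu,\nu)}[F_0\ne0]\le\frac{T\kappa}{\Gamma}\le\frac{T\kappa}{\sqrt\Gamma}.$$

In every field, $0+1+1\ne1$. By (5), every homomorphism therefore satisfies $F_0\ne0$, or $F_1\ne1$, or $F_2\ne1$. Adding the three bounds yields $1\le9T\kappa/\sqrt\Gamma$.

For large $n$, this forces $\kappa>1$, and hence $\kappa=|\mathcal C|/N^w$. Using $\gamma^{50}>12$, we conclude that
$$|\mathcal C|\ge\frac{N^w\gamma^{kn/2}}{9T}\ge\frac{N^{w+k/100}}{9T}.\qquad∎$$

## 6 Semirings, Encodings and Factorised Representations

We prove Corollary 1.2 by translating each of its three models into sound circuits.

A *monotone circuit* has indeterminates and non-negative real constants as inputs, and it uses binary additions and multiplications.

**Lemma 6.1.** *A monotone circuit for a non-zero $P_I$ yields a sound circuit over $\mathbb R$ of at most the same size.*

*Proof.* Delete the gates that compute $0$, and then the gates that do not reach the output. Nothing cancels, so every monomial formed at the output occurs in $P_I$. Since $P_I$ is homogeneous, every remaining gate computes a homogeneous polynomial.

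Hence a gate computing a constant feeds only into other such gates or into products. We replace each product with exactly one constant factor by a sum gate with that constant on its wire. Then we delete the constant gates. ∎

A *semiring algorithm* for SumProd$(H)$ may process the instance in any way. It obtains semiring elements only by adding and multiplying input values, the constants $0$ and $1$, and earlier results. It must be correct over every commutative semiring.

**Definition 6.2.** A *piece* is a tree decomposition of $H$ together with a table $S_x$ of assignments to each bag $\beta(x)$. Its size is $\sum_x|S_x|$. It *encodes* $s\in\operatorname{Hom}(I)$ if $s|_{\beta(x)}\in S_x$ for all $x$.

A *quantum encoding* over $\mathbb F$ is a finite linear combination of pieces such that, for every $s\in\operatorname{Hom}(I)$, the coefficients of the pieces encoding $s$ add up to $1$. Its size is the total size of its pieces.

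A *full encoding* [7] is a family of pieces that encodes every homomorphism exactly once. It is thus a quantum encoding with all coefficients equal to $1$.

**Lemma 6.3.** *Let $H$ be fixed and $P_I\neq0$. A quantum encoding of size $m$ yields a sound circuit for $P_I$ of size $O(m)$.*

*Proof.* We first simplify each piece without changing what it encodes. If a bag is contained in an adjacent bag, we filter the table of the larger bag by that of the smaller one and contract the tree edge. Afterwards, the tree has at most $|V(H)|$ nodes. We delete the rows that violate an edge inside their bag. We then repeatedly delete rows that have no consistent row in some adjacent table. Pieces with an empty table are dropped.

Root the tree, and assign each edge of $H$ to one node whose bag contains it. For each row $r\in S_x$, we compute the product of the following factors:

- the indeterminates $X_{e,r|_e}$ for the edges $e$ assigned to $x$;
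- for each child $y$ of $x$, the sum of the results for the rows of $S_y$ consistent with $r$.

The product is non-empty, since a childless node has a vertex that occurs in no other bag, and the edges at this vertex are assigned to it. The sum for $y$ depends only on the restriction of $r$ to $\beta(x)\cap\beta(y)$, so one gate per restriction suffices.

The output adds the results for the rows at the roots, with the coefficients of their pieces. Its parse trees correspond to the pairs of a piece and a homomorphism encoded by it. Hence the circuit is sound and computes $P_I$. ∎

A *factorised representation* [20] is a circuit whose gates compute sets of assignments. An input gate gives one value to one vertex. A binary product combines sets of assignments to disjoint sets of vertices. A binary union combines sets of assignments to the same vertices. The output must be $\operatorname{Hom}(I)$. The representation is *deterministic* if all its unions are disjoint.

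*Proof of Corollary 1.2.* For the first item, let $H=H_k$. Run the algorithm on $I_n$ over the semiring of polynomials with coefficients in $\mathbb N$, with the indeterminates $X_{e,r}$ as input values. Its operations form a monotone circuit for $P_{I_n}$. Lemma 6.1 and Theorem 1.1 give the bound.

The second item follows for $H=H_k$ from Lemma 6.3 and Theorem 1.1.

For the third item, obtain $H$ from $H_k$ by adding, for each edge $e=uv$, a new vertex $z_e$ adjacent to $u$ and $v$. Any decomposition of $H_k$ extends to $H$ by the leaf bags $\{u,v,z_e\}$, each of which is covered by two edges. Hence $\operatorname{subw}(H)\le w$.

We extend $I_n$ by giving $z_e$ the domain $R_e$ and requiring that its two entries equal the values of $u$ and $v$. The size remains $N$. Every homomorphism $s$ of $I_n$ extends uniquely, by $z_e=s|_e$.

Take a deterministic factorised representation for the extended instance. Replace each input "$z_e=r$" by $X_{e,r}$, every other input by $1$, unions by sums, and products by multiplications. Since all unions are disjoint, each homomorphism contributes its monomial exactly once. So the result is a monotone circuit for $P_{I_n}$ of the same size. Lemma 6.1 and Theorem 1.1 conclude the proof. ∎
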